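# A Paley–Wiener theorem without $K$-finiteness for reductive symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Fourier image of all compactly supported distributions, and of all compactly supported smooth functions, on a reductive symmetric space $X=G/H$. No finiteness under a maximal compact subgroup $K$ is assumed. The proof rests on an estimate for normalized Eisenstein integrals which is polynomial in the $K$-type. We also show that growth conditions on the minimal principal series alone describe the image if and only if all Cartan subspaces of $X$ are maximally split.

## 1. Introduction

The Fourier transforms of compactly supported distributions on $\mathbb R^n$ are the entire functions which satisfy an estimate of exponential type with a polynomial factor [18, Thm. 7.3.1]. For a reductive symmetric space $X=G/H$, van den Ban and Schlichtkrull proved an analogue for smooth functions in [7] and for distributions in [8]. Both theorems concern $K$-finite objects only, and so do not apply, for example, to a point mass in general position. In this paper we remove that restriction.

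For Riemannian symmetric spaces, theorems without $K$-finiteness are due to Helgason [16] and to Eguchi, Hashizume and Okamoto [14]. For a reductive group, Arthur's theorem [1] was extended to all of $C_c^\infty(G)$ by Delorme [13]. Olbrich and Palmirotta [23] treated distribution sections of bundles over $G/K$, which are $K$-finite on one side. For general $X$ we know of no earlier result without $K$-finiteness, even for smooth functions.

The main result is Theorem 4.2. The Arthur–Campoli relations of [7] are kept, and the exponential estimate is made uniform in the $K$-type by means of a Blaschke product. As in Delorme's theorem, estimates are also imposed on the non-minimal series. Theorem 4.4 determines exactly when these last estimates can be omitted. In general they cannot, so the direct analogue of the theorem of [8] is false. As in [8], supports are measured by balls.

We use the $K$-finite theorem [8] and the Plancherel theorem [12], [5], [6]. The new ingredient is Theorem 4.3, a pointwise bound for normalized Eisenstein integrals which is uniform over all $K$-types and all inducing discrete series. It is proved in Sections 5–7 from a functional equation of Bernstein–Sato type. The idea of obtaining such equations from finite dimensional representations appears in [25], [2] and [10]. Here we need one equation for all inducing representations at once, with control of the zeros of its $b$-function. The integrality of the discrete series parameters then keeps the poles away from the unitary axis; compare the spectral gap in [21]. Theorem 4.2 is deduced in Sections 8–9, and Theorem 4.4 is proved in Section 10.

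## 2. Notation

We follow the notation of [8]. Thus $G$ is of Harish-Chandra's class, $H$ is open in the fixed group of an involution $\sigma$, and $K$ is the fixed group of a Cartan involution $\theta$ commuting with $\sigma$. We write $\mathfrak g=\mathfrak h+\mathfrak q=\mathfrak k+\mathfrak p$ and fix $\mathfrak a_q\subset\mathfrak p\cap\mathfrak q$ maximal abelian, with positive roots $\Sigma^+$ and simple roots $\Delta$.

The invariant form $\langle\cdot,\cdot\rangle$ is compatible with $\sigma$ and $\theta$, positive on $\mathfrak p$, negative on $\mathfrak k$, and equal to the Killing form on $[\mathfrak g,\mathfrak g]$. Inner products of roots are therefore rational. The Casimir elements of $\mathfrak g$ and $\mathfrak k$ are $\Omega$ and $\Omega_K$. We put $X_M=K\exp B_M\,H$, where $B_M\subset\mathfrak a_q$ is the closed ball of radius $M$. A subscript $M$ on a function space indicates support in $X_M$.

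Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$, and let $E^\circ(\lambda:x)\in\operatorname{Hom}({}^\circ\mathcal C,V_\tau)$ be the normalized Eisenstein integral. The Fourier transform of a compactly supported $\tau$-spherical distribution is
$$\mathcal Ff(\lambda)=\int_X E^*(\lambda:x)f(x)\,dx,\qquad E^*(\lambda:x)=E^\circ(-\bar\lambda:x)^*.$$
Only finitely many singular hyperplanes of $E^*$ meet the tube
$$T=\{\lambda\in\mathfrak a^*_{q\mathbb C}\mid \operatorname{Re}\langle\lambda,\alpha\rangle\le0\ \text{ for all }\alpha\in\Sigma^+\}.$$
Let $\pi$ be the product of their equations, with multiplicities. Its factors have the form $\langle\lambda,\alpha\rangle+s$ with $\alpha\in\Sigma^+$ and $s>0$.

Let $\mathcal P^*_{\rm AC}(X:\tau)$ be the space of meromorphic ${}^\circ\mathcal C$-valued functions $\varphi$ with the following properties (see [8, Section 4]).

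- The singularities of $\varphi$ are at most those of $E^*$. Once they are cleared, $\varphi$ has polynomial growth on $\omega+i\mathfrak a_q^*$ for each compact $\omega\subset\mathfrak a_q^*$.
- The Arthur–Campoli relations hold: every Laurent functional with real support which annihilates $E^*$ annihilates $\varphi$.

The subspace $\mathrm{PW}^*_M(X:\tau)$ is defined by requiring $\|\pi(\lambda)\varphi(\lambda)\|\le C(1+|\lambda|)^ne^{M|\operatorname{Re}\lambda|}$ on $T$, for some $C$ and $n$.

**Theorem 2.1** ([8, Thm. 4.6]). *$\mathcal F$ is a bijection of $C_M^{-\infty}(X:\tau)$ onto $\mathrm{PW}^*_M(X:\tau)$.*

For $F\subset\Delta$ let $P_F=M_FA_FN_F$ be the standard $\sigma\theta$-stable parabolic subgroup, and let $\mathfrak a_{Fq}=\mathfrak a_F\cap\mathfrak q$. The open $P_F$-orbits in $X$ are represented by a finite set of elements $v\in N_K(\mathfrak a_q)$. Put $X_{F,v}=M_F/M_F\cap vHv^{-1}$ and $K_F=K\cap M_F$. Let $\mathcal A_F$ be the direct sum over $v$ of the discrete parts of $L^2(X_{F,v}:\tau|_{K_F})$. It is finite dimensional, consists of Schwartz functions, and is given the $L^2$-norm.

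The normalized Eisenstein integral $E_F^\circ(\nu:x)\in\operatorname{Hom}(\mathcal A_F,V_\tau)$, $\nu\in\mathfrak a^*_{Fq\mathbb C}$, defines a transform $\mathcal F_F$ in the same way as above, with $\mathcal F_\emptyset=\mathcal F$. There is a Laurent functional $\mathcal L_F$ such that
$$\mathcal F_Ff(\nu)=\mathcal L_{F*}\mathcal Ff(\nu):=\mathcal L_F[\mathcal Ff(\nu+\cdot\,)]\tag{2.1}$$
for all $f\in C_c^{-\infty}(X:\tau)$; see [8, Lemmas 6.1, 9.1] and [5, Sections 9, 13, 21].

By [5, Thms. 18.8, 23.1], $E_F^\circ$ is regular on $i\mathfrak a_{Fq}^*$, and there are constants $c_F\ge0$, independent of $\tau$, such that
$$\int_X\langle f,g\rangle\,dx=\sum_{F\subset\Delta}c_F\int_{i\mathfrak a_{Fq}^*}\langle\mathcal F_Ff(\nu),\mathcal F_Fg(\nu)\rangle\,d\nu\qquad(f,g\in C_c^\infty(X:\tau)).\tag{2.2}$$

## 3. The Fourier transform of an arbitrary distribution

For $\delta\in\widehat K$ let $d_\delta$ be its dimension and $|\delta|^2$ the eigenvalue of $\Omega_K$. Then $\sum_\delta d_\delta^2(1+|\delta|)^{-n}<\infty$ for large $n$. Let $\tau_\delta$ be the representation by left multiplication on $\operatorname{End}(V_\delta)$, with the Hilbert–Schmidt norm. For a distribution $f$ on $X$ we put
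$$f_\delta(x)=\int_K\delta(k)f(k^{-1}x)\,dk.$$
This is $\tau_\delta$-spherical. For $h\in C_c^\infty(X:\tau_\delta)$ we have
$$f=\sum_\delta d_\delta\operatorname{tr}f_\delta,\qquad\int_X\langle f_\delta,h\rangle\,dx=\int_Xf\,\overline{\operatorname{tr}h}\,dx.\tag{3.1}$$
Conversely, a $\tau_\delta$-spherical distribution $h$ is the only component of $d_\delta\operatorname{tr}h$. The *Fourier transform* of $f\in C_c^{-\infty}(X)$ is the family $\mathcal Ff=(\mathcal Ff_\delta)_{\delta\in\widehat K}$.

Given $M$, let $\|g\|_{C^k}$ be the supremum on $X_{M+1}$ of the derivatives of $g$ of order at most $k$. Let $\|f\|_{-k}$ be the dual norm of $f\in C_M^{-\infty}(X)$. With its strong topology, $C_M^{-\infty}(X)$ is the inductive limit of the Banach spaces defined by $\|f\|_{-k}<\infty$. The space $C_c^{-\infty}(X)$ is their limit over $k$ and $M$.

The operator $\mathcal D=1+2\Omega_K-\Omega$ is elliptic and symmetric on $X$, and commutes with $K$. We put
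$$w=w_\delta(\nu)=(1+|\delta|^2+|\nu|^2)^{1/2}.$$
We write $a\prec b$ if $a\le Cw^nb$, where $C$ and $n$ do not depend on $\delta$, $\nu$ or any discrete series data. When a point $x\in X$ is involved, $C$, but not $n$, may depend on a compact set containing it.

## 4. The Paley–Wiener spaces

Let $\pi_\delta$ be the polynomial $\pi$ for $\tau_\delta$, and put
$$\Pi_\delta(\lambda)=\pi_\delta(\lambda)/\pi_\delta(-\lambda).$$
The modulus of the denominator is bounded below on $T$, and $|\Pi_\delta|=1$ on $i\mathfrak a_q^*$.

**Definition 4.1.** For $M>0$ and $N\in\mathbb Z$, let $\mathrm{PW}_{M,N}(X)$ be the normed space of families $\varphi=(\varphi_\delta)_{\delta\in\widehat K}$ such that

(i) $\varphi_\delta\in\mathcal P^*_{\rm AC}(X:\tau_\delta)$ for each $\delta$;

(ii) $\displaystyle\|\varphi\|_{M,N}:=\sup_{\delta,\ \lambda\in T}w_\delta(\lambda)^{-N}e^{-M|\operatorname{Re}\lambda|}\,\|\Pi_\delta(\lambda)\varphi_\delta(\lambda)\|<\infty$;

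(iii) $\displaystyle|\varphi|_N:=\sup_{\delta,\ F\subset\Delta,\ \nu\in i\mathfrak a_{Fq}^*}w_\delta(\nu)^{-N}\|\mathcal L_{F*}\varphi_\delta(\nu)\|<\infty$.

We put $\mathrm{PW}^*_M(X)=\bigcup_N\mathrm{PW}_{M,N}(X)$ and $\mathrm{PW}_M(X)=\bigcap_N\mathrm{PW}_{M,N}(X)$, with the inductive and the projective limit topology, respectively. Their inductive limits over $M$ are $\mathrm{PW}^*(X)$ and $\mathrm{PW}(X)$.

Conditions (i) and (ii) imply $\varphi_\delta\in\mathrm{PW}^*_M(X:\tau_\delta)$. By Theorem 2.1 and (2.1), the functions in (iii) are then regular on $i\mathfrak a_{Fq}^*$ and independent of the choice of $\mathcal L_F$.

**Theorem 4.2.** *For each $M>0$ the Fourier transform is a topological isomorphism*
$$C_M^{-\infty}(X)\to\mathrm{PW}^*_M(X)\qquad\text{and}\qquad C_M^\infty(X)\to\mathrm{PW}_M(X).$$
*It is also a topological isomorphism $C_c^{-\infty}(X)\to\mathrm{PW}^*(X)$ and $C_c^\infty(X)\to\mathrm{PW}(X)$.*

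The proof depends on the following estimate.

**Theorem 4.3.** *For each $u\in U(\mathfrak g)$ there exists $n$ with the following property. For each compact subset of $X$ there exists $C$ such that, for $x$ in this subset,*
$$\|L_uE_F^\circ(\nu:x)\|\le C(1+|\delta|+|\nu|)^n$$
*for all $F\subset\Delta$, all $\tau=\tau_\delta$ and all $\nu\in i\mathfrak a_{Fq}^*$.*

The last theorem describes the role of (iii). Call a $\theta$-stable Cartan subspace $\mathfrak b\subset\mathfrak q$ *maximally split* if $\dim(\mathfrak b\cap\mathfrak p)=\dim\mathfrak a_q$.

**Theorem 4.4.** *If every $\theta$-stable Cartan subspace of $\mathfrak q$ is maximally split, then (iii) follows from (i) and (ii). Otherwise there exists, for each $M>0$, a family which satisfies (i), satisfies (ii) for every $N\in\mathbb Z$, and is not the Fourier transform of any compactly supported distribution.*

Riemannian symmetric spaces and complex groups belong to the first case. The group $\mathrm{SL}(2,\mathbb R)$ and the de Sitter spaces belong to the second.

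## 5. Estimates for the discrete series

Fix $F$ and $v$ such that $X_{F,v}$ has discrete series. In this section and the next we conjugate $\sigma$ and $H$ by $v$, so that $v=e$, and write $X_F$ for $X_{F,v}$. Let $Q=\theta P_F=M_FA_FN$ and $\mathfrak l=\mathfrak m_F+\mathfrak a_F$. Dominance will refer to the roots in $\mathfrak n$.

We use two results of Oshima and Matsuki [24]; see also [4], and [5, Section 16] for the passage to Harish-Chandra's class. The first is that $\mathfrak m_F\cap\mathfrak q$ has a Cartan subspace $\mathfrak t\subset\mathfrak k$.

Then $\mathfrak b=\mathfrak t+\mathfrak a_{Fq}$ is a Cartan subspace of $\mathfrak q$. Extend it to a $\sigma$- and $\theta$-stable Cartan subalgebra $\mathfrak j$ of $\mathfrak g$. Choose compatible positive systems for $\mathfrak j$ and $\mathfrak b$ which contain the roots in $\mathfrak n$. Denote their half sums by $\rho_{\mathfrak j}$ and $\rho=\rho_{\mathfrak t}+\rho_Q$.

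We label the joint eigenfunctions of the algebra $\mathbb D(X_F)$ of invariant differential operators by $\Lambda\in\mathfrak t_{\mathbb C}^*$, through the Harish-Chandra isomorphism. Our convention is that a highest weight vector of weight $\Lambda-\rho_{\mathfrak t}$ has label $\Lambda$. The centre of $U(\mathfrak m_F)$ acts on every eigenfunction with this label as it does on such a vector.

The second result of [24] is that square integrable eigenfunctions have labels $\Lambda\in i\mathfrak t^*$ for which $\Lambda+\rho'-2\rho_c'$ is the differential of a character of the torus $\exp\mathfrak t$. Here $\rho'$ and $\rho'_c$ are the half sums of the roots of $\mathfrak t$ in $\mathfrak m_F$ and in $\mathfrak m_F\cap\mathfrak k$, for some positive system.

Let $\tau=\tau_\delta$. The summand of $\mathcal A_F$ belonging to $v$ is an orthogonal sum of joint eigenspaces $\mathcal A[\Lambda]$. For $\psi\in\mathcal A[\Lambda]$, the operator $\Omega$ acts on $E_F^\circ(\nu:\cdot)\psi$ by $\langle\Lambda+\nu,\Lambda+\nu\rangle-|\rho|^2$; see [5, Section 14].

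**Lemma 5.1.** *There is an integer $l>0$, independent of $\delta$, such that the following hold whenever $\mathcal A[\Lambda]\ne0$.*

(a) *$\langle\Lambda,\beta\rangle\in\frac1l\mathbb Z$ for every root $\beta$ of $\mathfrak j$ in $\mathfrak g$.*

(b) *$|\Lambda|^2\le|\delta|^2+|\rho_{\mathfrak t}|^2$, and the number of such $\Lambda$ is $\prec1$.*

(c) *$\sup_{X_F}\|\psi(x)\|\prec\|\psi\|_2$ for $\psi\in\mathcal A[\Lambda]$.*

**Proof.** (a) The involutions $\sigma$ and $\theta$ permute the roots of $\mathfrak j$. Hence the projection $\beta'$ of $\beta$ to $i\mathfrak t^*$ is a rational combination of roots, and $\langle\rho'-2\rho_c',\beta\rangle$ is rational. View $2\pi i\beta'$ as an element of $\mathfrak t\cap[\mathfrak g,\mathfrak g]$. A multiple of it exponentiates into the centre of the analytic subgroup of $[\mathfrak g,\mathfrak g]$, which is finite. A further multiple therefore exponentiates to $e$. This bounds the denominators of $\langle\chi,\beta\rangle$ for all characters $\chi$ of $\exp\mathfrak t$.

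(b) In a unitary representation of $M_F$ we have $\Omega_{M_F}\le\Omega_{K_F}$. On $\psi$ the first operator acts by $|\Lambda|^2-|\rho_{\mathfrak t}|^2$. The second acts through $\tau(\Omega_{K_F})\le|\delta|^2$. This gives the inequality. The count follows because the labels lie in finitely many translates of a lattice.

(c) The Laplacian $1+2\Omega_{K_F}-\Omega_{M_F}$ acts on $\psi$ through a $K_F$-endomorphism of $V_\tau$ of norm $\prec1$. By Nelson's inequalities [22], $\|L_u\psi\|_2\prec\|\psi\|_2$ for each $u\in U(\mathfrak m_F)$.

We now use the invariant Sobolev lemma, as in [9]. Let $B$ be a compact $K_F$-bi-invariant neighbourhood of $e$ in $M_F$. For $h\ge0$ and $y\in Bx$ we have $\int_Bh(gx)\,dg\le\int_{BB^{-1}}h(gy)\,dg$. Integrate over $y\in Bx$ and apply Sobolev's inequality on $B$. The result is
$$\|\psi(x)\|^2\le C\operatorname{vol}(Bx)^{-1}\sum_u\|L_u\psi\|_2^2,$$
with a fixed finite set of elements $u$.

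The Jacobian of the polar decomposition of $X_F$ is a product of powers of $|\sinh\alpha|$ and $\cosh\alpha$. Its integral over a ball of fixed radius is bounded below independently of the centre. Hence $\operatorname{vol}(Bx)$ is bounded below. $\square$

For imaginary $\nu$, the operator $\mathcal D$ acts on $E_F^\circ(\nu:\cdot)\psi$, $\psi\in\mathcal A[\Lambda]$, by $1+2|\delta|^2-|\Lambda|^2+|\nu|^2+|\rho|^2$. By (b) there is thus a self-adjoint endomorphism $\Theta=\Theta_\delta(\nu)$ of $\mathcal A_F$ with
$$\mathcal DE_F^\circ(\nu:\cdot)=E_F^\circ(\nu:\cdot)\,\Theta,\qquad w^2\le\Theta\le Cw^2.\tag{5.1}$$

## 6. A functional equation

The open orbit $\mathcal O=QH/H$ is diffeomorphic to $N\times A_{Fq}\times X_F$. For a function $\psi$ on $X_F$, put
$$\psi_\nu(namH)=a^{\rho_Q-\nu}\psi(m),$$
and $\psi_\nu=0$ outside $\mathcal O$. For $\psi\in\mathcal A[\Lambda]$ the unnormalized Eisenstein integral is
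$$E_Q(\nu:x)\psi=\int_K\tau(k)\psi_\nu(k^{-1}x)\,dk.$$
It is defined by this formula for $\operatorname{Re}\nu-\rho_Q$ strictly dominant, and by meromorphic continuation in general.

Let $\mathrm{pr}:\mathfrak g\to\mathfrak n$ be the projection along $\mathfrak l+\theta\mathfrak n$, and define
$$\epsilon_Q(gH)=\det\big(\mathrm{pr}\circ\operatorname{Ad}(\sigma(g)g^{-1})|_{\mathfrak n}\big).$$

**Lemma 6.1.** (a) *We have $\epsilon_Q(eH)=1$ and $\epsilon_Q(namx)=a^{-4\rho_Q}\epsilon_Q(x)$. The orbit $\mathcal O$ is open and closed in $\{\epsilon_Q\neq0\}$.*

(b) *If $\operatorname{Re}\nu-\rho_Q$ is dominant, then $\|\psi_\nu(x)\|\le C\sup\|\psi\|$, with $C$ locally uniform in $x\in X$ and $\operatorname{Re}\nu$.*

**Proof.** Since $\sigma Q=\theta Q$, replacing $g$ by $yg$ with $y\in Q$ multiplies the determinant by $\det(\operatorname{Ad}(y)|_{\mathfrak n})^{-2}$. This gives the transformation rule.

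Suppose $\epsilon_Q(gH)\ne0$, and let $\mathfrak s=\operatorname{Ad}(g^{-1})(\mathfrak l+\mathfrak n)$. Then $\mathfrak s+\sigma\mathfrak s=\mathfrak g$, hence $\mathfrak s+\mathfrak h=\mathfrak g$. So $\{\epsilon_Q\ne0\}$ is a union of open $Q$-orbits, and (a) follows.

Let $Q'\supset Q$ be a maximal proper $\sigma\theta$-stable parabolic subgroup. The function $namH\mapsto a^{-4\rho_{Q'}}$ on $\mathcal O$ extends continuously to $X$, namely as $\epsilon_{Q'}$. The same holds for $a^{\chi}$ if $\chi$ is orthogonal to all roots. These $\rho_{Q'}$ and $\chi$ generate the dominant cone in $\mathfrak a_{Fq}^*$, which proves (b). $\square$

Choose a positive integer $m_0$ such that $\mu=4m_0\rho_Q$ has two properties:

- $\mu-\rho_Q+\nu$ is strictly dominant for all real $\nu$ with $|\nu|\le1$;
- $\langle\mu,\alpha\rangle/\langle\alpha,\alpha\rangle\in2\mathbb Z$ for all roots $\alpha$ of $\mathfrak b$.

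Put $\epsilon=\epsilon_Q^{m_0}$ and $\epsilon^*=\epsilon_{\theta Q}^{m_0}$. Then $\epsilon\psi_\nu=\psi_{\nu+\mu}$. For $\kappa\in\mathfrak j^*_{\mathbb C}$ let $\omega(\kappa)=\langle\kappa,\kappa+2\rho_{\mathfrak j}\rangle$.

**Proposition 6.2.** *There are polynomials $b(\kappa)$ on $\mathfrak b^*_{\mathbb C}$ and $q(\kappa,z)$ on $\mathfrak b^*_{\mathbb C}\times\mathbb C$ with the following property. Let $\psi$ be a bounded smooth joint eigenfunction on $X_F$ with label $\Lambda$, and let $\kappa=\Lambda+\nu-\rho$. If $\operatorname{Re}\nu$ is sufficiently dominant, then*
$$b(\kappa)\psi_\nu=q(\kappa,\Omega)(\epsilon^*\psi_{\nu+\mu}),\qquad\Omega\psi_\nu=\omega(\kappa)\psi_\nu\tag{6.1}$$
*as distributions on $X$.*

*Up to a non-zero constant, $b$ is a product of factors $\langle\kappa,\gamma\rangle+s$. Here $s\in\mathbb Q$, and $\gamma$ lies in the root lattice of $\mathfrak j$ and does not vanish on $\mathfrak a_{Fq}$.*

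**Proof.** We first work on $\mathcal O$. There $\psi_\nu$ is annihilated by $\mathfrak n$, and the centre of $U(\mathfrak l)$ acts on it as on a highest weight vector of weight $\kappa$. This gives the second identity on $\mathcal O$.

*Construction of $q$.* The function $\epsilon^*$ generates a finite dimensional $\mathfrak g$-module $V=U(\mathfrak n)\epsilon^*$, and it spans an $\mathfrak l$-module of weight $-\mu$. Let $V_i=\mathfrak n^iV$. The weights of $V_1$, with multiplicities, are $-\mu+\gamma$ for $\gamma$ in a finite list $\Gamma$ of non-empty sums of roots in $\mathfrak n$. Define
$$q(\kappa,z)=\prod_{\gamma\in\Gamma}\big(z-\omega(\kappa+\gamma)\big).$$

Let $\mathcal U=U(\mathfrak l)\psi_{\nu+\mu}$, and let $\mathcal N_i$ be the $\mathfrak g$-module generated by the products $V_i\,\mathcal U$. The image of $V_i\,\mathcal U$ in $\mathcal N_i/\mathcal N_{i+1}$ is annihilated by $\mathfrak n$. It is a quotient of the $\mathfrak l$-module $(V_i/V_{i+1})\otimes\mathcal U$.

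Kostant's theorem [20] states the following. If a module has infinitesimal character $\chi_\lambda$, and a finite dimensional module has weights $\mu_j$, then $\prod_j(Z-\chi_{\lambda+\mu_j}(Z))$ annihilates their tensor product for every central element $Z$.

On $\mathfrak n$-invariant vectors, $\Omega$ acts through the centre of $U(\mathfrak l)$. Hence $\mathcal N_i/\mathcal N_{i+1}$ is annihilated by those factors of $q(\kappa,\Omega)$ which belong to the weights of $V_i/V_{i+1}$. Therefore $q(\kappa,\Omega)\mathcal N_1=0$.

Since $\mathfrak n(\epsilon^*\psi_{\nu+\mu})\subset\mathcal N_1$, the function $q(\kappa,\Omega)(\epsilon^*\psi_{\nu+\mu})$ is $N$-invariant. It has the same homogeneity under $A_{Fq}$ as $\psi_\nu$. So it equals $(D_\kappa\psi)_\nu$, where
$$D_\kappa\psi=\big[q(\kappa,\Omega)(\epsilon^*\psi_{\nu+\mu})\big]\big|_{X_F}.$$
For fixed $\kappa$ this formula makes sense for every smooth $\psi$, and it defines an $M_F$-invariant differential operator. The operator has bounded order and depends polynomially on $\kappa$. Its eigenvalue at the label $\Lambda$ is thus a polynomial $b(\kappa)$. This proves (6.1) on $\mathcal O$.

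*Computation of $b$.* The central component of $\kappa$ shifts $\Omega$ and all the $\omega(\kappa+\gamma)$ by the same amount, so $b$ does not depend on it.

Let $G_{\mathbb C}$ be the complex adjoint group and $X_{\mathbb C}=G_{\mathbb C}/G_{\mathbb C}^\sigma$. Let $\phi_\kappa$ be a regular function on $X_{\mathbb C}$ which is a highest weight vector of weight $\kappa$, with value $1$ at the origin. The weights $\kappa$ which occur are Zariski dense among those with no central component. The identity just proved applies to the pull-back of $\phi_\kappa$ near the origin of $X$. By analyticity,
$$b(\kappa)\phi_\kappa=q(\kappa,\Omega)(\epsilon^*\epsilon\,\phi_\kappa)\quad\text{on }X_{\mathbb C}.$$

On the compact real form of $X_{\mathbb C}$ defined by $\mathfrak k+i\mathfrak p$, the operator $\Omega$ is symmetric and $\epsilon^*=\bar\epsilon$. Moreover $\epsilon\phi_\kappa=\phi_{\kappa+\mu}$. Taking the $L^2$ inner product with $\phi_\kappa$ gives
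$$b(\kappa)\|\phi_\kappa\|^2=q(\kappa,\omega(\kappa))\,\|\phi_{\kappa+\mu}\|^2.$$

Let $d(\kappa)$ be the dimension of the representation generated by $\phi_\kappa$. Let $e_0$ and $e_\kappa$ be unit spherical and highest weight vectors in it. By Schur orthogonality, $\|\phi_\kappa\|^{-2}=d(\kappa)|\langle e_0,e_\kappa\rangle|^2$. The last factor is the leading coefficient of the spherical function on the non-compact Riemannian form. It therefore equals $\mathbf c(\kappa+\rho)$, where $\mathbf c$ is Harish-Chandra's function; see [17, Chs. IV, V]. Thus
$$b(\kappa)=\pm\frac{d(\kappa)\,\mathbf c(\kappa+\rho)}{d(\kappa+\mu)\,\mathbf c(\kappa+\mu+\rho)}\prod_{\gamma\in\Gamma}\langle\gamma,2\kappa+2\rho_{\mathfrak j}+\gamma\rangle.$$

Now apply the formulas of Weyl and of Gindikin–Karpelevich. By the choice of $\mu$, all Gamma functions are shifted by integers, and the roots of $\mathfrak l$ do not contribute. So $b$ is a constant times a quotient of products of factors of the stated type. Since $b$ is a polynomial, the denominator cancels.

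*Extension to $X$.* By Lemma 6.1(a), the identities (6.1) hold on $\{\epsilon\ne0\}$. Let $k$ exceed the orders of $\Omega$ and $q(\kappa,\Omega)$, and suppose that $\operatorname{Re}\nu-\rho_Q-k\mu$ is dominant. By Lemma 6.1(b), $\psi_\nu$ and $\psi_{\nu+\mu}$ are locally $O(|\epsilon|^k)$.

Let $\chi\in C^\infty(\mathbb R)$ vanish near $0$ and equal $1$ outside $[-1,1]$. Test (6.1) against $\chi(\epsilon/t)g$ with $g\in C_c^\infty(X)$. The terms in which $\chi(\epsilon/t)$ is differentiated are supported where $|\epsilon|\le t$, and they are $O(t^k\,t^{-(k-1)})$. Letting $t\to0$ gives (6.1) on $X$. $\square$

We put $S_r=\{\nu\in\mathfrak a^*_{Fq\mathbb C}\mid|\operatorname{Re}\nu|<r\}$, and extend $E_Q(\nu:x)$ to $\mathcal A_F$ by linearity over all $v$ and $\Lambda$.

**Corollary 6.3.** *There are $r>0$ and a product $p_1$ of non-zero real linear forms, both independent of $\delta$, such that $p_1(\nu)E_Q(\nu:x)$ is holomorphic on $S_r$ and has norm $\prec1$ there.*

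**Proof.** Let $\psi\in\mathcal A[\Lambda]$. Averaging (6.1) over $K$ gives
$$b(\kappa)E_Q(\nu:\cdot)\psi=q(\kappa,\Omega)\int_K\tau(k)L_k(\epsilon^*\psi_{\nu+\mu})\,dk.$$
The right side is a holomorphic family of distributions wherever $\operatorname{Re}\nu+\mu-\rho_Q$ is strictly dominant. The identity therefore persists on $S_1$.

By Lemmas 6.1(b) and 5.1, this distribution has fixed order and has norm $\prec\|\psi\|_2$ on compact sets. It is an eigendistribution of $\mathcal D$ with eigenvalue $1+2|\delta|^2-\omega(\kappa)$, of modulus $\prec1$. Elliptic regularity now gives
$$\|b(\kappa)E_Q(\nu:x)\psi\|\prec\|\psi\|_2\qquad(\nu\in S_1).$$

By Proposition 6.2 and Lemma 5.1(a), we have $b(\kappa)=c\prod_i(\langle\nu,\gamma_i\rangle+s_i)$. Here only the $s_i$ depend on $\Lambda$, and they lie in a fixed group $\frac1{l'}\mathbb Z$. If $s\in\frac1{l'}\mathbb Z$ and $|\operatorname{Re}z|<1/(2l')$, then $z/(z+s)$ is holomorphic and has modulus at most $1$. So on a fixed $S_r$ we may replace $b(\kappa)$ by $\prod_i\langle\nu,\gamma_i\rangle$.

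Finally we sum over $v$ and $\Lambda$, using Lemma 5.1(b). $\square$

## 7. The Eisenstein integrals are polynomially bounded

We recall the relation between $E_F^\circ$ and $E_Q$. The space $\mathcal A_F$ is an orthogonal sum of subspaces $\mathcal A_{F,\xi}$, where $\xi$ runs over discrete series representations of the $X_{F,v}$. The subspace $\mathcal A_{F,\xi}$ is isometric to the tensor product of $[L^2(K:\xi)\otimes V_\tau]^K$ with a multiplicity space [6, Section 4].

The standard intertwining operators $A(P_F:Q:\xi:\nu)$ thus define an endomorphism $A(\nu)$ of $\mathcal A_F$. With suitably normalized measures,
$$E_F^\circ(-\nu:x)=E_Q(\nu:x)A(\nu)^{-1}.\tag{7.1}$$
This is the normalization of Carmona and Delorme [11]; see also the exposition in [3]. It agrees with the one of Section 2 by [6, Cor. 11.21].

On $\mathcal A_{F,\xi}$ the operator $A(-\bar\nu)^*A(\nu)$ is the scalar $\eta(\xi,\nu)$ by which $A(Q:P_F:\xi:\nu)A(P_F:Q:\xi:\nu)$ acts [19].

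**Lemma 7.1.** *There are $r>0$ and a product $p_2$ of non-zero real linear forms, both independent of $\delta$, such that $p_2(\nu)/\eta(\xi,\nu)$ is holomorphic and of modulus $\prec1$ on $S_r$ whenever $\mathcal A_{F,\xi}\ne0$.*

**Proof.** Let $\mathfrak a_0\supset\mathfrak a_F$ be maximal abelian in $\mathfrak p$, with centralizer $M_0$ in $K$. By the subrepresentation theorem, $\xi$ embeds infinitesimally in a minimal principal series of $M_F$, with parameters $\varsigma\in\widehat M_0$ and $\lambda_0$. Induction in stages and the product formula [19] show that $\eta(\xi,\nu)$ is a fixed constant times $\prod_\alpha\eta_\alpha(\varsigma,\lambda_0+\nu)$. The product is over the indivisible roots of $\mathfrak a_0$ in $\mathfrak n$.

Harish-Chandra's formula for the rank one factors [15] is
$$\eta_\alpha(\varsigma,\lambda)^{-1}=c\,\phi(\lambda)\prod_\beta\langle\Lambda_\varsigma+\lambda,\beta\rangle.$$
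Here $\Lambda_\varsigma$ is the infinitesimal character of $\varsigma$. The product is over those roots $\beta$ of a Cartan subalgebra containing $\mathfrak a_0$ which restrict to positive multiples of $\alpha$. We have $\phi=1$ unless one of these roots, $\beta_0$, is real. In that case
$$\phi(\lambda)=\frac{\sin\pi z}{\cos\pi z-\cos\vartheta},\qquad z=\langle\lambda,\beta_0^\vee\rangle.$$
The constants $c$ and $\vartheta\in\mathbb R$ range over finite sets, since $\vartheta$ is determined by the value of $\varsigma$ on a fixed element of finite order.

The infinitesimal character of $\xi$ is $\Lambda_\varsigma+\lambda_0$. By Lemma 5.1, its inner products with the roots of $\mathfrak g$ have modulus $\prec1$ and are rational with bounded denominators. The first fact bounds the polynomial factor.

Since $\langle\Lambda_\varsigma,\beta_0\rangle=0$, the second fact shows that $\langle\lambda_0,\beta_0^\vee\rangle$ takes finitely many values modulo $2$. So $\phi(\lambda_0+\nu)$, as a function of $z'=\langle\nu,\beta_0^\vee\rangle$, belongs to a fixed finite set. Each member of this set has only real simple poles and is bounded for $|\operatorname{Im}z'|\ge1$. Thus $z'\phi$ is holomorphic and $O(1+|z'|)$ on a fixed strip around the imaginary axis.

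No $\alpha$ vanishes on $\mathfrak a_{Fq}$, so we can take $p_2(\nu)=\prod_\alpha\langle\nu,\alpha\rangle$. $\square$

**Proof of Theorem 4.3.** By (7.1), the meromorphic function
$$\Phi(\nu)=E_F^\circ(-\nu:x)E_F^\circ(\bar\nu:x)^*$$
equals $E_Q(\nu:x)\,[A(-\bar\nu)^*A(\nu)]^{-1}E_Q(-\bar\nu:x)^*$. By Corollary 6.3 and Lemma 7.1, $p\Phi$ is holomorphic with norm $\prec1$ on a fixed $S_r$, where $p=p_1^2p_2$.

We claim that $\Phi$ itself is holomorphic on $S_r$. It is so near $i\mathfrak a_{Fq}^*$, by the regularity of $E_F^\circ$. For a linear factor $\ell$ of $p$, the function $p\Phi$ therefore vanishes on a non-empty open part of the convex set $\{\ell=0\}\cap S_r$, hence on all of it. So $\ell$ can be divided out. Repeating this proves the claim.

Choose a real vector $e$ with $|e|<r$ and $p(e)\ne0$. The polynomial $z\mapsto p(\nu+ze)$ has leading coefficient $p(e)$. By the maximum principle in the form [18, Lemma 7.3.3],
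$$|p(e)|\,\|\Phi(\nu)\|\le\sup_{|z|=1}\|(p\Phi)(\nu+ze)\|\prec1\qquad(\nu\in i\mathfrak a_{Fq}^*).$$
For such $\nu$ we have $\|\Phi(\nu)\|=\|E_F^\circ(-\nu:x)\|^2$. This proves the theorem for $u=1$. The general case follows from (5.1) and elliptic regularity. $\square$

## 8. The Fourier transform maps into the Paley–Wiener spaces

**Lemma 8.1.** *If $\varphi_\delta\in\mathrm{PW}_M^*(X:\tau_\delta)$ for each $\delta$, then*
$$\|\varphi\|_{M,N}\le2^{|N|/2}\sup_{\delta,\ \lambda\in i\mathfrak a_q^*}w_\delta(\lambda)^{-N}\|\varphi_\delta(\lambda)\|\le2^{|N|/2}|\varphi|_N.$$

**Proof.** A point of $T$ with non-zero real part can be written $\lambda=ze+i\zeta$. Here $e\in T$ is a real unit vector, $\zeta\perp e$ is real, and $\operatorname{Re}z>0$. Put $c=(1+|\delta|^2+|\zeta|^2)^{1/2}$. For $\operatorname{Re}z\ge0$ we have
$$w_\delta(\lambda)\le|c+z|\le\sqrt2\,w_\delta(\lambda),$$
with equality on the left for imaginary $z$.

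The function
$$z\mapsto(c+z)^{-N}e^{-Mz}\,\Pi_\delta(ze+i\zeta)\,\varphi_\delta(ze+i\zeta)$$
is holomorphic and of polynomial growth on the closed right half plane. On the boundary it is bounded by the supremum in the statement. By the Phragmén–Lindelöf principle it has the same bound everywhere. $\square$

**Proposition 8.2.** *Let $M>0$. For each $k$ there is $N$ such that*
$$\|\mathcal Ff\|_{M,N}+|\mathcal Ff|_N\le C\|f\|_{-k}\qquad(f\in C_M^{-\infty}(X)).$$
*For each $N\in\mathbb Z$ there is $k$ such that the left side is at most $C\|f\|_{C^k}$ for $f\in C_M^\infty(X)$.*

**Proof.** By Theorem 2.1, (2.1) and Lemma 8.1, it suffices to estimate $\mathcal F_Ff_\delta(\nu)$ for imaginary $\nu$. For a unit vector $\psi\in\mathcal A_F$, (3.1) gives
$$|\langle\mathcal F_Ff_\delta(\nu),\psi\rangle|=\Big|\int_Xf\,\overline{\operatorname{tr}E_F^\circ(\nu:x)\psi}\,dx\Big|\le d_\delta^{1/2}\,\|f\|_{-k}\,\|E_F^\circ(\nu:\cdot)\psi\|_{C^k}.$$
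The first assertion now follows from Theorem 4.3.

By (5.1), $\mathcal F_F(\mathcal D^jf)_\delta=\Theta^j\mathcal F_Ff_\delta$, and hence $|\mathcal Ff|_{N-2j}\le|\mathcal F\mathcal D^jf|_N$. The second assertion follows by applying the first, with $k=0$, to $\mathcal D^jf$. $\square$

## 9. The Fourier transform is a topological isomorphism

In the next result no uniformity in $\delta$ is required of the exponential estimates.

**Proposition 9.1.** *Let $M>0$ and $N\in\mathbb Z$. There are $k$ and $C$ with the following property. If $\varphi_\delta\in\mathrm{PW}_M^*(X:\tau_\delta)$ for each $\delta$ and $|\varphi|_N<\infty$, then $\varphi=\mathcal Ff$ for a unique $f\in C_M^{-\infty}(X)$, and*
$$\|f\|_{-k}\le C|\varphi|_N.$$

**Proof.** By Theorem 2.1 there is a unique $h_\delta\in C_M^{-\infty}(X:\tau_\delta)$ with $\mathcal Fh_\delta=\varphi_\delta$. Uniqueness of $f$ follows from this and (3.1).

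Formula (2.2) remains valid with $h_\delta$ in place of $f$. To see this, regularize $h_\delta$ by an approximate identity on $G$ which is invariant under conjugation by $K$. The transforms of the regularizations converge pointwise and have a common polynomial bound, while $\mathcal F_Fg$ decreases rapidly. So dominated convergence applies.

Let $g\in C^\infty_{M+1}(X)$ and $L>0$. By (3.1), (2.1), (2.2) and Proposition 8.2, there is $k$ such that
$$\Big|\int_X\operatorname{tr}h_\delta\;\bar g\,dx\Big|\le\sum_Fc_F\int_{i\mathfrak a_{Fq}^*}\|\mathcal L_{F*}\varphi_\delta(\nu)\|\,\|\mathcal F_Fg_\delta(\nu)\|\,d\nu\le C(1+|\delta|)^{-L}|\varphi|_N\,\|g\|_{C^k}.$$
Multiplying by a fixed cut-off function equal to $1$ near $X_M$, we obtain
$$\|\operatorname{tr}h_\delta\|_{-k}\le C(1+|\delta|)^{-L}|\varphi|_N.$$
For large $L$, the series $f=\sum_\delta d_\delta\operatorname{tr}h_\delta$ therefore converges absolutely in the norm $\|\cdot\|_{-k}$. Its sum is supported in $X_M$, has components $f_\delta=h_\delta$, and satisfies the estimate. $\square$

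**Proof of Theorem 4.2.** By Propositions 8.2 and 9.1, $\mathcal F$ is a bijection $C_M^{-\infty}(X)\to\mathrm{PW}_M^*(X)$. Both $\mathcal F$ and its inverse map each step of one inductive system continuously into a step of the other. This proves the statements about distributions, both for fixed $M$ and in the limit over $M$.

By Proposition 8.2, $\mathcal F$ maps $C_M^\infty(X)$ continuously into $\mathrm{PW}_M(X)$. Conversely, let $\varphi=\mathcal Ff\in\mathrm{PW}_M(X)$. Proposition 9.1 with $N=0$, together with (5.1), gives
$$\|\mathcal D^jf\|_{-k}\le C|\mathcal F\mathcal D^jf|_0\le C_j|\varphi|_{-2j}$$
for all $j$, with $k$ fixed. By elliptic regularity $f$ is smooth, and it depends continuously on $\varphi$ in $C_M^\infty(X)$. Passing to the limit over $M$ completes the proof. $\square$

## 10. The minimal principal series does not suffice in general

**Proof of Theorem 4.4.** If $X_{F,v}$ has discrete series, Section 5 provides a $\theta$-stable Cartan subspace $\operatorname{Ad}(v)^{-1}(\mathfrak t+\mathfrak a_{Fq})$ of $\mathfrak q$. It is maximally split only if $F=\emptyset$. So in the first case of the theorem $\mathcal A_F=0$ for all $F\ne\emptyset$, and (iii) is contained in (ii).

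Now let $\mathfrak b\supset\mathfrak a_q$ be a Cartan subspace, and let $\mathfrak b'$ be a $\theta$-stable one which is not maximally split. Let $p_1,\dots,p_r$ be homogeneous generators, of degrees $n_s$, for the polynomials on $\mathfrak b^*_{\mathbb C}$ invariant under the Weyl group. We extend them to invariant polynomials on $\mathfrak q^*_{\mathbb C}$, and identify $\mathfrak q$ with $\mathfrak q^*$. Let $D_s\in\mathbb D(X)$ correspond to $p_s$.

By [8, Section 12], ${}^\circ\mathcal C$ is an orthogonal sum of subspaces indexed by $\Lambda\in i(\mathfrak b\cap\mathfrak k)^*$. On the subspace with index $\Lambda$, the operator $D_s$ multiplies the Fourier transform by $p_s(\Lambda+\lambda)$. For imaginary $\lambda$ we have $\Lambda+\lambda\in i\mathfrak b^*$.

*Choice of a covector.* Conjugate $\mathfrak b'_{\mathbb C}$ onto $\mathfrak b_{\mathbb C}$ by the complex adjoint group of $\mathfrak h$. The image of $\mathfrak b'$ is a real form of $\mathfrak b_{\mathbb C}$. It differs from every Weyl conjugate of $\mathfrak b$, because the subspaces on which all roots are real have different dimensions. Hence some $\zeta\in\mathfrak b'$ has its image in none of these finitely many conjugates. The map $(p_1,\dots,p_r)$ is proper on $\mathfrak b_{\mathbb C}^*$ and separates Weyl orbits. So there is $c>0$ with
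$$\max_s|p_s(y)-p_s(i\zeta)|\ge c\qquad(y\in i\mathfrak b^*).\tag{10.1}$$
The $\mathfrak k$-component $\zeta_{\mathfrak k}$ is non-zero, since elements of $\mathfrak p\cap\mathfrak q$ are conjugate into $\mathfrak a_q$.

*Test functions.* Fix $0\ne\chi\in C_c^\infty(\mathfrak q)$. For large $t$ define $g_t\in C_M^\infty(X)$ by
$$g_t(\exp Y\,H)=\chi(t^{1/2}Y)\,e^{it\langle\zeta,Y\rangle}.$$
Put
$$R_s=t^{-n_s}D_s-p_s(i\zeta),\qquad R_0=t^{-2}\Omega_K-|\zeta_{\mathfrak k}|^2.$$
The constants subtracted are the values of the principal symbols at the origin on the covector $i\zeta$. By Leibniz' rule, each of these operators maps a function of the form $g_t$ to $t^{-1/2}$ times a function of the same form. The new amplitude depends on $t$ but stays bounded in $C_c^\infty(\mathfrak q)$. Hence, for all $j$ and $k$,
$$\|R_s^jg_t\|_{C^k}=O(t^{k-j/2})\qquad(0\le s\le r).$$

By homogeneity of the $p_s$ and (10.1), for imaginary $\lambda$ we have
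$$\|\mathcal F(g_t)_\delta(\lambda)\|^2\le c^{-2j}\sum_{s\ge1}\|\mathcal F(R_s^jg_t)_\delta(\lambda)\|^2.$$
Since $j$ is arbitrary, Proposition 8.2 and Lemma 8.1 give
$$\|\mathcal Fg_t\|_{M,N}=O(t^{-\infty})\qquad\text{for every }N\in\mathbb Z.\tag{10.2}$$
Similarly, $(R_0^jg_t)_\delta=(t^{-2}|\delta|^2-|\zeta_{\mathfrak k}|^2)^j(g_t)_\delta$. So each fixed component $(g_t)_\delta$ is $O(t^{-\infty})$ in every $C^k$-norm.

On the other hand, testing $g_t$ against $\bar g_t$ gives $\|g_t\|_{-k}\ge c_k\,t^{-k-\dim X/2}$. By Proposition 9.1, each $|\mathcal Fg_t|_N$ is therefore bounded below by a negative power of $t$.

*The family.* Let $j\ge1$. For large $t$, some $\delta$ attains at least half of the supremum $|\mathcal Fg_t|_j$. By the last two paragraphs, this $\delta$ lies outside any prescribed finite set once $t$ is large enough. Using (10.2), we can thus choose inductively distinct $\delta_j$ and multiples $\varphi_{\delta_j}$ of $\mathcal F(g_{t_j})_{\delta_j}$ such that
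$$\|\varphi_{\delta_j}\|_{M,-j}\le1,\qquad|\varphi_{\delta_j}|_j\ge j.$$
Put $\varphi_\delta=0$ for all other $\delta$.

Each component is the transform of a smooth function supported in $X_M$. So (i) holds, and the first inequality gives (ii) for every $N$. The second inequality gives $|\varphi|_N=\infty$ for every $N$. By Proposition 8.2, $\varphi$ is not the transform of a compactly supported distribution. $\square$

**Remark 10.1.** In the group case, the proof of (10.2) applies equally to the operators of the minimal principal series evaluated on $g_t$. For $\mathrm{SL}(2,\mathbb R)$, the estimates for the minimal parabolic subgroup therefore do not define the topology of Delorme's Paley–Wiener space. The reduction to that subgroup proposed in [23, Remark 1] is thus not available for functions which are $K$-finite on neither side.

## References

[1] J. Arthur, A Paley–Wiener theorem for real reductive groups. Acta Math. **150** (1983), 1–89.

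[2] E. P. van den Ban, The principal series for a reductive symmetric space II. Eisenstein integrals. J. Funct. Anal. **109** (1992), 331–441.

[3] E. P. van den Ban, The Plancherel theorem for a reductive symmetric space. In *Lie theory. Harmonic analysis on symmetric spaces*, Birkhäuser 2005, 1–97.

[4] E. P. van den Ban, M. Flensted-Jensen and H. Schlichtkrull, Basic harmonic analysis on pseudo-Riemannian symmetric spaces. In *Noncompact Lie groups and some of their applications*, Kluwer 1994, 69–101.

[5] E. P. van den Ban and H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space I. Invent. Math. **161** (2005), 453–566.

[6] E. P. van den Ban and H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space II. Invent. Math. **161** (2005), 567–628.

[7] E. P. van den Ban and H. Schlichtkrull, A Paley–Wiener theorem for reductive symmetric spaces. Ann. of Math. **164** (2006), 879–909.

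[8] E. P. van den Ban and H. Schlichtkrull, A Paley–Wiener theorem for distributions on reductive symmetric spaces. arXiv:math/0511585.

[9] J. Bernstein, On the support of Plancherel measure. J. Geom. Phys. **5** (1988), 663–710.

[10] J. Carmona and P. Delorme, Base méromorphe de vecteurs distributions $H$-invariants pour les séries principales généralisées d'espaces symétriques réductifs. Équation fonctionnelle. J. Funct. Anal. **122** (1994), 152–221.

[11] J. Carmona and P. Delorme, Transformation de Fourier sur l'espace de Schwartz d'un espace symétrique réductif. Invent. Math. **134** (1998), 59–99.

[12] P. Delorme, Formule de Plancherel pour les espaces symétriques réductifs. Ann. of Math. **147** (1998), 417–452.

[13] P. Delorme, Sur le théorème de Paley–Wiener d'Arthur. Ann. of Math. **162** (2005), 987–1029.

[14] M. Eguchi, M. Hashizume and K. Okamoto, The Paley–Wiener theorem for distributions on symmetric spaces. Hiroshima Math. J. **3** (1973), 109–120.

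[15] Harish-Chandra, Harmonic analysis on real reductive groups III. Ann. of Math. **104** (1976), 117–201.

[16] S. Helgason, Paley–Wiener theorems and surjectivity of invariant differential operators on symmetric spaces and Lie groups. Bull. Amer. Math. Soc. **79** (1973), 129–132.

[17] S. Helgason, *Groups and geometric analysis*. Academic Press 1984.

[18] L. Hörmander, *The analysis of linear partial differential operators I*. Springer 1983.

[19] A. W. Knapp and E. M. Stein, Intertwining operators for semisimple groups II. Invent. Math. **60** (1980), 9–84.

[20] B. Kostant, On the tensor product of a finite and an infinite dimensional representation. J. Funct. Anal. **20** (1975), 257–285.

[21] B. Krötz, J. J. Kuit, E. M. Opdam and H. Schlichtkrull, The infinitesimal characters of discrete series for real spherical spaces. arXiv:1711.08635.

[22] E. Nelson, Analytic vectors. Ann. of Math. **70** (1959), 572–615.

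[23] M. Olbrich and G. Palmirotta, A topological Paley–Wiener–Schwartz theorem for sections of homogeneous vector bundles on $G/K$. arXiv:2202.06905.

[24] T. Oshima and T. Matsuki, A description of discrete series for semisimple symmetric spaces. Adv. Stud. Pure Math. **4** (1984), 331–390.

[25] D. A. Vogan and N. R. Wallach, Intertwining operators for real reductive groups. Adv. Math. **82** (1990), 203–243.
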